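\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\area}{area}

\title{On Closed Richness of Infinite Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An infinite word is closed-rich if, for some $C>0$, each of its factors $w$ has at least $C|w|^2$ distinct closed factors. The largest such $C$ is the closed-rich constant of the word. For the Fibonacci word, Maity and Puzynina showed that this constant lies between $0.09519$ and $0.10893$.
We prove that it equals $(2+5\sqrt5)/121$, and that no Sturmian word has a larger one. We also prove that every closed-rich word has zero entropy and constant at most $0.155$.
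\end{abstract}

\section{Introduction}
A finite word is \emph{closed} if it has length at most one, or if some non-empty word occurs in it exactly twice, as a prefix and as a suffix. Closed words are also known as complete returns; see \cite{Fici} for a survey.
A word of length $n$ has at least $n+1$ distinct closed factors, and it may have quadratically many \cite{BaFiLi}. Parshina and Puzynina \cite{PaPu} proved that the maximum is asymptotic to $n^2/6$.

Let $\Cl(w)$ be the number of distinct closed factors of $w$. For an infinite word $\mathbf u$ put
$$C_{\mathbf u}=\inf\left\{\frac{\Cl(w)}{|w|^2}\colon w \mbox{ is a non-empty factor of }\mathbf u\right\}.$$
The word $\mathbf u$ is \emph{closed-rich} if $C_{\mathbf u}>0$. This notion comes from \cite{PaPu}, where it is shown that aperiodic linearly recurrent words are closed-rich, and that a Sturmian word is closed-rich exactly when its slope has bounded partial quotients. The same paper asks for the supremum $C_{\sup}$ of all the constants $C_{\mathbf u}$.

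The best estimates so far are due to Maity and Puzynina \cite{MaPu}. They proved that $C_{\sup}\leq 0.165952$, slightly below $1/6$. For the Fibonacci word $\mathbf f$ they counted the closed factors of the prefixes and obtained $0.09519\leq C_{\mathbf f}\leq 0.10893$, which gives the best known lower bound on $C_{\sup}$. The exact value of $C_{\mathbf f}$ was left open.

Our main result, Theorem \ref{th_fib}, solves this problem:
$$C_{\mathbf f}=\frac{2+5\sqrt5}{121}=0.108928\ldots$$
Thus the upper estimate of \cite{MaPu} is the true value. Theorem \ref{th_sturm} shows that this number is the maximum of $C_{\mathbf s}$ over all Sturmian words $\mathbf s$, which answers the question of \cite{PaPu} within that class. For arbitrary words we do not determine the supremum, but with Theorem \ref{th_upper} we improve both of its bounds:
$$0.108928< C_{\sup}\leq 0.155\,.$$

To obtain the main result we sort the factors of a Sturmian word by the shortest bispecial factor containing them. Each class consists of the extensions of a single palindrome. For the Fibonacci word these palindromes are the singular words of Wen and Wen \cite{WeWe}, and the classification is the one by kernel words of Huang and Wen \cite{HuWe}. Bispecial extensions were also used by Parshina and Zamboni \cite{PaZa} to count closed factors of a given length. Here the classification leads to an exact formula for $\Cl(w)$ for all factors $w$ of $\mathbf f$, and the infimum is then reduced to fifteen cases.

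Section \ref{sec_prelim} fixes the notation. In Section \ref{sec_small} we show that closed-rich words have few factors, and in Section \ref{sec_upper} we bound $C_{\sup}$ from above. Section \ref{sec_levels} describes the factors of Sturmian words, and Section \ref{sec_fib} contains the proof of the main result. These last two sections do not depend on Sections \ref{sec_small} and \ref{sec_upper}.

\section{Preliminaries}\label{sec_prelim}
The positions of a finite word $w$ are numbered from $1$ to $|w|$, and $w[i,j]$ is the factor occupying the positions $i,\dots,j$. This occurrence has \emph{offset} $i-1$ and \emph{centre} $(i+j)/2$. The empty word is a factor of every word and is counted in $\Cl(w)$. A word is \emph{primitive} if it is not a power of a shorter word.

A factor is \emph{repeated} in $w$ if it has at least two occurrences in $w$, which may overlap. A \emph{complete return} to a non-empty word $v$ is a word with exactly two occurrences of $v$, one as a prefix and one as a suffix. A closed word of length at least two is a complete return to exactly one word, namely to its longest proper prefix that is also a suffix.

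Let $r(w)$ be the length of the longest repeated suffix of $w$, with $r(w)=0$ if $w$ is empty. The following way of counting is used in \cite{PaPu}. We include its short proof.

\begin{lemma}\label{lem_step}
Let $w=w'x$, where $x$ is a letter, and let $t$ be the suffix of $w$ of length $r(w)$. Then $\Cl(w)-\Cl(w')$ equals $r(w)-r(t)$ if $t$ is non-empty, and $1$ otherwise.
\end{lemma}
\begin{proof}
The last two occurrences of a non-empty repeated suffix delimit a closed suffix. Every closed suffix of length at least two arises exactly once in this way. Counting also the last letter, a non-empty word $v$ has $r(v)+1$ non-empty closed suffixes. The factors of $w$ missing from $w'$ are the suffixes of $w$ longer than $t$. It remains to apply the count to $w$ and, if $t$ is non-empty, to $t$.
\end{proof}

In particular, $\Cl(w)\geq |w|+1$ for every word $w$.

\section{Closed-rich words have few factors}\label{sec_small}
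A word with many closed factors has a long part that is determined by the rest, and the same is true of the remaining pieces. This gives a recurrent inequality that improves any exponential bound. Rukavicka \cite{Ru} used an argument of this kind for words rich in palindromes.

\begin{theorem}\label{th_small}
Fix a finite alphabet and $0<c\leq 1/4$. Let $L(n)$ be the number of words of length $n$ all of whose factors $v$ satisfy $\Cl(v)\geq c|v|^2$. There is a constant $K$ such that $L(n)\leq \exp(Kn^{1-c})$ for all $n$. In particular, every closed-rich word over a finite alphabet has zero entropy.
\end{theorem}
\begin{proof}
Let $n>2/c$, let $w$ be counted by $L(n)$, and let $y$ be a longest repeated factor of $w$. Lemma \ref{lem_step} gives $cn^2\leq 1+n+n|y|$, so $|y|\geq cn-2>0$. Write $w=xyz$, where this occurrence of $y$ is not the first one. For some $d$ with $1\leq d\leq |x|$, each letter of $y$ equals the letter $d$ positions to its left. Hence $x$, $z$ and $d$ determine $w$, and
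\begin{equation}\label{eq_rec}
L(n)\leq n\sum_{i+j\leq (1-c)n+2}L(i)L(j).
\end{equation}
We have $2^c(1-c)^{1-c}\leq \exp(c\ln 2-c(1-c))<1$. By concavity there are $\theta<1$ and $n_0>2/c$ such that, for $n\geq n_0$, all pairs in (\ref{eq_rec}) satisfy
$$i^{1-c}+j^{1-c}\leq 2^c(i+j)^{1-c}\leq \theta n^{1-c}.$$
Choose $K$ so that the claim holds for $n<n_0$ and $n^3\leq\exp(K(1-\theta)n^{1-c})$ for all $n\geq1$. The sum in (\ref{eq_rec}) has at most $n^2$ terms, so the claim follows by induction.
\end{proof}

\begin{remark}
A closed-rich word need not have polynomial factor complexity. Call the letters $0,1,2$ blocks of order $0$. The blocks of order $k+1$ are the words $uuuv$, where $u\neq v$ are blocks of order $k$. By induction there are more than $2^{2^k}$ blocks of order $k$. They have length $4^k$ and are not squares, so they are primitive.

Given two blocks, there is a longer block that begins with the first and contains the second. Hence some infinite word is a limit of blocks and contains every block. Each of its factors of length $n\geq 8$ contains $uuu$ for a block $u$ with $|u|>n/32$. The factors of $uuu$ that start in the first $u$ and have length at least $2|u|$ are closed and distinct, and there are at least $|u|^2/2$ of them. So this infinite word is closed-rich, and it has more than $2^{\sqrt n}$ factors of length $n=4^k$.
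\end{remark}

\section{An upper bound for all infinite words}\label{sec_upper}
In this section we prove the following theorem.

\begin{theorem}\label{th_upper}
Every infinite word $\mathbf u$ satisfies $C_{\mathbf u}\leq 0.155$.
\end{theorem}

The proof averages the increments in Lemma \ref{lem_step} over all factors ending at a given position. We need two lemmas, in which $f\colon\{0,\dots,n\}\to\{0,\dots,n\}$ is any function with
\begin{equation}\label{eq_f}
f(0)=f(1)=0,\qquad f(\ell)-f(\ell-1)\in\{0,1\}\quad (1\leq \ell\leq n).
\end{equation}
Put $g(\ell)=f(\ell)-f(f(\ell))$. Iterating $f$ from $n$ gives numbers $0=\ell_0<\ell_1<\dots<\ell_N=n$ with $f(\ell_i)=\ell_{i-1}$. Set $\ell_i=0$ for $i<0$, and $d_i=\ell_i-\ell_{i-1}$.

\begin{lemma}\label{lem_exchange}
We have $1\leq d_1\leq\dots\leq d_N$ and
$$\sum_{\ell=1}^n\frac{g(\ell)}{\ell(\ell+1)}\leq\sum_{i=1}^{N-1}I_i,\qquad\mbox{where}\quad I_i=\int_{d_i+2d_{i-1}}^{2d_i+d_{i-1}}\frac{dy}{y+\ell_{i-3}}.$$
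\end{lemma}
\begin{proof}
Give $\ell\geq1$ the \emph{type} $0$ if $f(\ell)=f(\ell-1)$. Otherwise let its type be one more than the type of $f(\ell)$. The difference $g(\ell)-g(\ell-1)$ is $1$ if $\ell$ has type $1$, and $0$ otherwise. So the left-hand side is at most the sum of $1/\ell$ over all $\ell$ of type $1$.

Let $W_i$ be the word formed by the types of $\ell_{i-1}+1,\dots,\ell_i$. The word $W_1$ consists of zeros. The function $f$ maps the integers of non-zero type in $(\ell_i,\ell_{i+1}]$ increasingly and bijectively onto the integers in $(\ell_{i-1},\ell_i]$. Hence $W_i$ is obtained from $W_{i+1}$ by erasing the zeros and subtracting $1$ from the other letters. This shows that $d_i\leq d_{i+1}$. With $e_i=d_i-d_{i-1}$, it also shows that $W_{i+1}$ has $e_{i+1}$ zeros, $e_i$ ones and $e_{i-1}$ twos.

Let $A_i$ be the number of pairs consisting of a zero and a later one in $W_i$. It is also the number of pairs consisting of a one and a later two in $W_{i+1}$. Suppose that the $k$-th one in $W_{i+1}$ has $\alpha_k$ zeros before it and $\beta_k$ twos after it. Then $\sum_k\alpha_k=A_{i+1}$ and $\sum_k\beta_k=A_i$. The corresponding integer $\ell$ is at least $x_k+\alpha_k-\beta_k$, where $x_k=\ell_i+e_{i-1}+k$. The numbers $x_k$, $x_k+\alpha_k$ and $x_k+\alpha_k-\beta_k$ all lie in $[\ell_i,\ell_{i+1}]$, and so
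$$\frac1\ell\leq\frac1{x_k+\alpha_k}+\frac{\beta_k}{\ell_i^2}\leq\frac1{x_k}-\frac{\alpha_k}{\ell_{i+1}^2}+\frac{\beta_k}{\ell_i^2}.$$
Since $\ell_i+e_{i-1}=d_i+2d_{i-1}+\ell_{i-3}$, we have $\sum_{k=1}^{e_i}1/x_k\leq I_i$. Thus the ones in $W_{i+1}$ contribute at most $I_i+A_i/\ell_i^2-A_{i+1}/\ell_{i+1}^2$. We sum over $i$ and use $A_1=0$.
\end{proof}

\begin{lemma}\label{lem_sum}
We have $\sum_{i=1}^{N-1}I_i\leq 0.31\ln n+3\ln 2$.
\end{lemma}
\begin{proof}
Put $t_i=\ln(d_i/d_{i-1})\geq0$ for $2\leq i\leq N$, and let
$$h(t)=3\ln\frac{2+e^{-t}}{1+2e^{-t}}.$$
The function $h$ is increasing and $h(0)=0$. In the Appendix we check that, for $t\geq 0$,
\begin{equation}\label{eq_calc}
\frac1{3+e^{-t}}\leq 0.3+0.01t\qquad\mbox{and}\qquad h(t)(0.3+0.03t)\leq0.31t.
\end{equation}
Each $I_i$ with $i\leq3$ is at most $\ln2$. Let $i\geq4$. In the integral $I_i$ we have $y\leq3d_i$, so $y+\ell_{i-3}\geq y\,(1+d_{i-3}/(3d_i))$. Therefore
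$$I_i\leq\frac{h(t_i)}{3+d_{i-3}/d_i}\leq h(t_i)\bigl(0.3+0.01(t_i+t_{i-1}+t_{i-2})\bigr).$$
As $h$ is increasing and all terms are non-negative, the rearrangement inequality gives $\sum_{i=4}^{N}h(t_i)t_{i-k}\leq\sum_{i=2}^Nh(t_i)t_i$ for $k=0,1,2$. It follows that
$$\sum_{i=4}^{N-1}I_i\leq\sum_{i=2}^Nh(t_i)(0.3+0.03t_i)\leq0.31\ln\frac{d_N}{d_1}\leq0.31\ln n.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_upper}]
Fix $n$. For $j\geq n$ and $0\leq\ell\leq n$ put $f_j(\ell)=r(\mathbf u[j-\ell+1,j])$. A repeated suffix stays repeated when the word is extended to the left. If we remove the first letter both of a word and of a non-empty repeated suffix, we again get a repeated suffix. Hence $f_j$ satisfies (\ref{eq_f}). Let $g_j=f_j-f_j\circ f_j$. For $i\geq n$ and $m\leq n$, Lemma \ref{lem_step} gives
$$C_{\mathbf u}m^2\leq\Cl(\mathbf u[i+1,i+m])\leq1+m+\sum_{\ell=1}^mg_{i+\ell}(\ell).$$
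Choose a sequence $M\to\infty$ along which the mean of $g_j(\ell)$ over $n\leq j<n+M$ converges for each $\ell\leq n$, and call the limit $\bar g(\ell)$. Averaging over $i$ yields
$$G(m):=\sum_{\ell=1}^m\bar g(\ell)\geq C_{\mathbf u}m^2-m-1.$$
We now use the two lemmas and the identity $\frac1{\ell(\ell+1)}=\sum_{m\geq\ell}\frac2{m(m+1)(m+2)}$:
\begin{align*}
0.31\ln n+3\ln2&\geq\sum_{\ell=1}^n\frac{\bar g(\ell)}{\ell(\ell+1)}\\
&\geq\sum_{m=1}^n\frac{2G(m)}{m(m+1)(m+2)}\geq2C_{\mathbf u}\ln n-\mathcal O(1).
\end{align*}
Letting $n\to\infty$ proves the theorem.
\end{proof}

\section{Levels of the factors of a Sturmian word}\label{sec_levels}
Let $\mathbf s$ be a Sturmian word over $\{0,1\}$. The constant $C_{\mathbf s}$ depends only on the set of factors, so we take occurrences in a two-sided infinite word with the same factors. A factor $v$ is \emph{bispecial} if $0v$, $1v$, $v0$ and $v1$ are all factors. Let $v^{(+)}$ be the shortest palindrome with prefix $v$. It has the same centre as the longest palindromic suffix of $v$.

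We use the following known facts.
\begin{itemize}
\item[(S1)] There is a \emph{directive sequence} of letters $\delta_1,\delta_2,\dots$ such that the bispecial factors of $\mathbf s$ are the empty word $B_0$ and the palindromes $B_k=(B_{k-1}\delta_k)^{(+)}$. Every factor occurs in some $B_k$, and the factors with a given period have bounded length \cite{deLuca,Lothaire}.
\item[(S2)] Put $(p_1,q_1)=(1,2)$ and
$$(p_{k+1},q_{k+1})=\begin{cases}(p_k,\,p_k+q_k)&\mbox{if }\delta_{k+1}=\delta_k,\\ (q_k,\,p_k+q_k)&\mbox{otherwise.}\end{cases}$$
Then $|B_k|=p_k+q_k-2$. Exactly two factors of $\mathbf s$ are complete returns to $B_k$, namely $(B_k0)^{(+)}$ and $(B_k1)^{(+)}$. Their lengths are $|B_k|+p_k$ and $|B_k|+q_k$, in some order \cite{deLuca,JuVu}.
\item[(S3)] The longest palindromic suffix of a factor $v$ of $\mathbf s$ occurs only once in $v$ \cite{DrJuPi}.
\end{itemize}

\begin{definition}
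The level of a non-empty factor of $\mathbf s$ is the least $k$ such that it occurs in $B_k$. For $k\geq1$ and $0\leq x,y<p_k$ we write
$$\langle k,x,y\rangle=B_k[p_k-x,\,q_k-1+y]\qquad\mbox{and}\qquad K_k=\langle k,0,0\rangle.$$
\end{definition}

The word $K_k$ is a palindrome of length $q_k-p_k$ at the centre of $B_k$.

\begin{lemma}\label{lem_level}
The factors of level $k$ are the words $\langle k,x,y\rangle$, and these $p_k^2$ words are distinct. Each of them occurs once in $B_k$, and each of its occurrences in $\mathbf s$ extends to an occurrence of $B_k$. If the former lies inside an occurrence of some $B_m$, then so does the latter.
\end{lemma}
\begin{proof}
Let $v$ be a non-empty factor. As long as the next letter on the left or on the right is uniquely determined, extend the word by that letter. Such extensions cannot leave an occurrence of a bispecial factor. By (S1) the process stops at some $B_k$. Every occurrence of $v$ then extends to an occurrence of $B_k$, always with $v$ at the same offset.

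Suppose that $v$ had a second occurrence in $B_k$, shifted by $d$, where $0<|d|<|B_k|$. Then every occurrence of $B_k$ would give another one shifted by $d$. This would produce arbitrarily long factors with period $|d|$, contrary to (S1). So $v$ occurs once in $B_k$.

The word $B_{k-1}$ occurs in $B_k$ as $B_k[1,q_k-2]$ and as $B_k[p_k+1,p_k+q_k-2]$. Hence $v$ does not occur in $B_{k-1}$. Its level is therefore $k$, and its occurrence in $B_k$ contains the positions $p_k,\dots,q_k-1$. Thus $v=\langle k,x,y\rangle$ for a unique pair $(x,y)$.

Conversely, $K_k$ is the longest palindromic suffix of $B_{k-1}\delta_k$. By (S3) it does not occur in $B_{k-1}$, so every $\langle k,x,y\rangle$ has level $k$.
\end{proof}

Together with (S2), the lemma shows that a factor of level $k$ has exactly two complete returns in $\mathbf s$. They come from consecutive occurrences of $B_k$ at the distances $p_k$ and $q_k$. By induction, the number of factors of level at most $k$ is
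\begin{equation}\label{eq_count}
p_1^2+\dots+p_k^2=p_kq_k-1.
\end{equation}

\begin{lemma}\label{lem_poor}
For each $k\geq2$ there is a factor $w$ of $\mathbf s$ with
$$|w|=2(p_{k-1}+q_{k-1})-2\qquad\mbox{and}\qquad\Cl(w)\leq2p_{k-1}q_{k-1}+1.$$
\end{lemma}
\begin{proof}
Both distances $p_k$ and $q_k$ appear between consecutive occurrences of $K_k$. So there are three consecutive occurrences, with centres $c_1<c_2<c_3$, such that $\{c_2-c_1,c_3-c_2\}=\{p_k,q_k\}$. Let $w$ be the factor that they span, with its first and last letters removed. Then $|w|=2q_k-2$, as required, and $K_k$ occurs once in $w$.

We claim that $K_j$ occurs at most once in $w$ for each $j>k$. Let $c$ be the centre of such an occurrence. If $c\leq c_1$ or $c\geq c_3$, then $K_j$ would lie inside an occurrence of $K_k$, contrary to its level. So $c_1<c<c_3$. The occurrence extends to the palindrome $B_j$ with centre $c$, and $B_j$ begins and ends with $B_k$. Hence the nearest centres of $K_k$ strictly to the left and to the right of $c$ are at the same distance from $c$, and this distance depends only on $j$. Since $p_k\neq q_k$, we get $c\neq c_2$. Thus $c$ is the midpoint of $[c_1,c_2]$ or of $[c_2,c_3]$, and $j$ determines which one. This proves the claim.

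It follows that every non-empty repeated factor of $w$ has level at most $k-1$. Each has two complete returns in $\mathbf s$, and there are three words of length at most one. The bound now follows from (\ref{eq_count}).
\end{proof}

\begin{proposition}\label{prop_gap}
If $\delta_{k+1}=\delta_k$ for infinitely many $k$, then
$$C_{\mathbf s}\leq\frac{\sqrt2-1}4=0.10355\ldots$$
\end{proposition}
\begin{proof}
Put $z_k=q_k/p_k>1$. By (S2), $z_{k+1}=z_k+1$ if $\delta_{k+1}=\delta_k$, and $z_{k+1}=1+1/z_k$ otherwise. Let $k\geq2$ and $\delta_{k+1}=\delta_k$. If $z_k\geq\sqrt2$, then $z_{k+1}\geq1+\sqrt2$. If $z_k<\sqrt2$, then $z_k=1+1/z_{k-1}$, and so $z_{k-1}>1+\sqrt2$. Hence $z_k\geq1+\sqrt2$ for infinitely many $k$. Lemma \ref{lem_poor} gives
$$C_{\mathbf s}\leq\liminf_{k\to\infty}\frac{z_k}{2(1+z_k)^2}\leq\frac{1+\sqrt2}{2(2+\sqrt2)^2}=\frac{\sqrt2-1}4.$$
\end{proof}

\section{The Fibonacci word is a richest Sturmian word}\label{sec_fib}
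The Fibonacci word $\mathbf f=01001010\cdots$ has the directive sequence $0,1,0,1,\dots$. Put $F_{-1}=0$, $F_0=1$ and $F_{k+1}=F_k+F_{k-1}$. Then $p_k=F_k$, $q_k=F_{k+1}$ and $|B_k|=F_{k+2}-2$.

By (S2), the word $B_j$ occurs in $B_{j+1}$ exactly at the offsets $0$ and $F_{j+1}$. Consequently it occurs in $B_{j+2}$ at the offsets
\begin{equation}\label{eq_offsets}
0,\quad F_{j+1},\quad F_{j+2},\quad F_{j+3}.
\end{equation}
There are no others, because the two middle occurrences are at the least possible distance $F_j$.

We identify a pair of integers $(x,y)$ with the unit square $[x,x+1)\times[y,y+1)$, so that counting pairs amounts to measuring area. For $k\geq1$ let
$$\Gamma_k=[0,F_{k-2})^2\cup[F_{k-2},F_k)^2\subset\mathbb R^2.$$

\begin{lemma}\label{lem_closed}
The factor $\langle k,x,y\rangle$ of $\mathbf f$ is closed if and only if $(x,y)\in\Gamma_k$.
\end{lemma}
\begin{proof}
Let $j\geq1$ and $0\leq x,y<F_j$. The two occurrences of $B_j$ in $B_{j+1}$ give the longer complete return to $\langle j,x,y\rangle$, which is
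$$B_{j+1}[F_j-x,\,2F_{j+1}-1+y]=\langle j+1,\,x+F_{j-1},\,y+F_{j-1}\rangle.$$
The two middle offsets in (\ref{eq_offsets}) give the shorter one, which is
$$B_{j+2}[F_{j+2}-x,\,F_{j+3}-1+y]=\langle j+2,x,y\rangle.$$
The only other non-empty closed factors are the letters $\langle1,0,0\rangle$ and $\langle2,0,0\rangle$. Sorting all these words by level proves the lemma.
\end{proof}

Fix $m\geq4$ and put $a=F_{m-4}$, $b=F_{m-3}$. Then $1\leq a\leq b\leq2a$ and
$$F_{m-2}=a+b,\qquad F_{m-1}=a+2b,\qquad F_m=2a+3b.$$
For real $X,Y\in[0,F_m]$ define
\begin{align*}
\Phi(X,Y)={}&2ab-a^2\\
&+\area\{(\xi,\eta)\in\Gamma_{m-2}\colon\xi<X\mbox{ or }\eta<Y\}\\
&+\area\{(\xi,\eta)\in\Gamma_{m-1}\colon\xi<X-F_{m-2}\mbox{ or }\eta<Y-F_{m-2}\}\\
&+\area\{(\xi,\eta)\in\Gamma_m\colon\xi<X\mbox{ and }\eta<Y\}.
\end{align*}

\begin{proposition}\label{prop_formula}
For $m\geq4$ and $0\leq x,y<F_m$ we have
$$\Cl(\langle m,x,y\rangle)=1+\Phi(x+1,y+1).$$
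\end{proposition}
\begin{proof}
Let $w=B_m[F_m-x,F_{m+1}-1+y]$. We find the factors of $w$ level by level. By Lemma \ref{lem_level}, a factor of level $k$ occurs in $B_m$ only inside the occurrences of $B_k$ in $B_m$.

The word $\langle m,\xi,\eta\rangle$ occurs in $w$ exactly when $\xi\leq x$ and $\eta\leq y$.

The word $\langle m-1,\xi,\eta\rangle$ occurs twice in $B_m$. Its first occurrence is $B_m[F_{m-1}-\xi,F_m-1+\eta]$. As $\eta<F_{m-1}$, this lies in $w$ exactly when $\xi\leq x-F_{m-2}$. By symmetry, the second occurrence lies in $w$ exactly when $\eta\leq y-F_{m-2}$.

The word $\langle m-2,\xi,\eta\rangle$ occurs four times in $B_m$, by (\ref{eq_offsets}). Its second occurrence is $B_m[F_m-\xi,2F_{m-1}-1+\eta]$. As $\eta<F_{m-2}$, this lies in $w$ exactly when $\xi\leq x$. The first occurrence starts further to the left, so it can lie in $w$ only if the second does. By symmetry, one of the last two occurrences lies in $w$ exactly when $\eta\leq y$.

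Finally, the two occurrences of $B_{m-1}$ in $B_m$ overlap in the factor $B_m[F_m+1,F_{m+1}-2]$. This is the prefix $B_{m-3}$ of $B_{m-1}$, and it lies in $w$. So all factors of level at most $m-3$ occur in $w$. By Lemma \ref{lem_closed}, the number of closed ones among them is
$$\sum_{k=1}^{m-3}(F_{k-2}^2+F_{k-1}^2)=F_{m-5}F_{m-4}+F_{m-4}F_{m-3}=2ab-a^2.$$
It remains to apply Lemma \ref{lem_closed} to the three highest levels and to add the empty word.
\end{proof}

We are ready to prove the main theorem.

\begin{theorem}\label{th_fib}
The closed-rich constant of the Fibonacci word is
$$C_{\mathbf f}=\frac{2+5\sqrt5}{121}.$$
\end{theorem}
\begin{proof}
Let $\varphi=(1+\sqrt5)/2$ and $\psi(z)=(1+2z)/(3+2z)^2$. Put
$$\gamma=\psi(\varphi)=\frac{2+\sqrt5}{21+8\sqrt5}=\frac{2+5\sqrt5}{121}<\frac19.$$
Proposition \ref{prop_formula} shows that the factor $w_m=\langle m,a-1,a-1\rangle$ satisfies
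\begin{equation}\label{eq_extremal}
|w_m|=3a+2b-2,\qquad\Cl(w_m)=a^2+2ab+1.
\end{equation}
Since $b/a\to\varphi$ as $m\to\infty$, we get $C_{\mathbf f}\leq\gamma$.

For the converse, let $w$ be a non-empty factor. If its level is at most $3$, then $|w|\leq6$ and $\Cl(w)>|w|>\gamma|w|^2$. So let $w=\langle m,x,y\rangle$ with $m\geq4$. Put $\Lambda(X,Y)=a+2b+X+Y$, so that $|w|=\Lambda(x+1,y+1)-2$. It suffices to show that
$$\Delta=\Phi-\gamma(\Lambda-2)^2$$
is non-negative on $[0,F_m]^2$. Consider the points
$$t_0=0,\quad t_1=a,\quad t_2=a+b,\quad t_3=a+2b,\quad t_4=2a+3b.$$
When one variable is fixed, $\Phi$ is affine in the other on each interval $[t_i,t_{i+1}]$, and therefore $\Delta$ is concave there. Hence it is enough to check the points $(t_i,t_j)$, and by symmetry we may take $j\leq i$. The definition of $\Phi$ gives the following values.
$$
\begin{array}{c|c|c|c}
(i,j)&\Phi&\Lambda&9\Phi-\Lambda^2\\ \hline
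(0,0)&2ab-a^2&a+2b&2(b-a)(5a-2b)\\
(1,0)&2ab&2a+2b&2(2a-b)(2b-a)\\
(2,0)&2ab+b^2&2a+3b&2a(3b-2a)\\
(3,0)&2ab+2b^2&2a+4b&2(b-a)(2a+b)\\
(4,0)&a^2+4ab+3b^2&3a+5b&6ab+2b^2\\
(1,1)&a^2+2ab&3a+2b&2b(3a-2b)\\
(2,1)&a^2+3ab+b^2&3a+3b&9ab\\
(3,1)&a^2+3ab+2b^2&3a+4b&3ab+2b^2\\
(4,1)&2a^2+5ab+3b^2&4a+5b&2a^2+5ab+2b^2\\
(2,2)&a^2+4ab+2b^2&3a+4b&12ab+2b^2\\
(3,2)&a^2+4ab+3b^2&3a+5b&6ab+2b^2\\
(4,2)&2a^2+6ab+4b^2&4a+6b&2a^2+6ab\\
(3,3)&a^2+4ab+4b^2&3a+6b&0\\
(4,3)&2a^2+7ab+6b^2&4a+7b&2a^2+7ab+5b^2\\
(4,4)&3a^2+10ab+8b^2&5a+8b&2a^2+10ab+8b^2
\end{array}
$$
As $a\leq b\leq2a$, the last column is non-negative in every row other than $(1,1)$. In those rows $\Phi\geq\Lambda^2/9\geq\gamma(\Lambda-2)^2$.

For the row $(1,1)$ put $z=(b-1)/a$. The identity $F_{k+1}-\varphi F_k=(-1/\varphi)^{k+1}$ gives $0\leq z\leq\varphi$. The function $\psi$ increases on $[0,1/2]$ and decreases afterwards, and $\psi(0)=1/9$. Hence $\psi(z)\geq\gamma$, and
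$$\Phi(t_1,t_1)\geq a^2+2a(b-1)=\psi(z)(3a+2b-2)^2\geq\gamma\,(\Lambda(t_1,t_1)-2)^2.$$
Thus $\Delta\geq0$ on the whole square, and $C_{\mathbf f}\geq\gamma$.
\end{proof}

\begin{theorem}\label{th_sturm}
Every Sturmian word $\mathbf s$ satisfies $C_{\mathbf s}\leq C_{\mathbf f}$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop_gap} we may assume that $\delta_{k+1}\neq\delta_k$ for all $k\geq k_0$. For these $k$ we have $q_k=p_{k+1}$ and $p_{k+2}=p_{k+1}+p_k$. The offsets and positions in the proofs of Lemma \ref{lem_closed} and Proposition \ref{prop_formula} were computed from these two relations alone. So those computations hold for $\mathbf s$ at all large levels, with $p_k$ in place of $F_k$.

The factors of level at most $k_0$ have only finitely many complete returns. Hence Lemma \ref{lem_closed} holds for all large $k$, and Proposition \ref{prop_formula} holds for all large $m$ up to an additive constant. The same is then true of (\ref{eq_extremal}), with $a=p_{m-4}$ and $b=p_{m-3}$. Again $b/a\to\varphi$, so $C_{\mathbf s}\leq\psi(\varphi)=C_{\mathbf f}$.
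\end{proof}

\begin{remark}
We do not know any infinite word with a larger constant than $\mathbf f$. Whether $C_{\sup}=C_{\mathbf f}$ remains open.
\end{remark}

\section{Appendix}
It remains to verify the two elementary inequalities used in Lemma \ref{lem_sum}.

\begin{lemma}
Both inequalities in (\ref{eq_calc}) hold for all $t\geq0$.
\end{lemma}
\begin{proof}
The first one is equivalent to $(10-3t)e^t\leq30+t$. The left-hand side increases up to $t=7/3$, where it takes its maximum $3e^{7/3}<31$. This settles $t\geq1$. For $t\leq1$ the left-hand side is at most $7e<30$.

For the second one, we use $(1+z)^{3/2}\leq1+\frac32z+\frac38z^2$, which holds for $z\geq0$. It gives
$$\frac1{h'(t)}=\frac{5+4\cosh t}9\geq1+\frac{2t^2}9+\frac{t^4}{54}\geq\left(1+\frac{4t^2}{27}\right)^{3/2}.$$
Integrating the resulting bound on $h'$, we get $h(t)\leq t\,(1+4t^2/27)^{-1/2}$. By the Cauchy--Schwarz inequality,
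$$(0.3+0.03t)^2\leq\left(0.3^2+\frac{27}4\cdot0.03^2\right)\left(1+\frac{4t^2}{27}\right).$$
The first factor on the right equals $0.096075$, which is less than $0.31^2$.
\end{proof}

\end{document}
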